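\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ka}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tl}{\tilde}
\newcommand{\s}{{\bm s}}
\newcommand{\Y}{\mathscr Y_{\bm s}}
\newcommand{\B}{\mathscr B_{\bm s,\bm\ve}}
\newcommand{\Bt}{\widetilde{\mathscr B}_{\bm s,\bm\ve}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfd}{\mathsf d}
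\newcommand{\sfe}{\mathsf e}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}

\begin{document}

\title[Classification for twisted super Yangians]{A short proof of the classification theorem for twisted super Yangians of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lu's classification of the finite-dimensional irreducible representations of twisted super Yangians of type AIII, for the standard parity sequence and a boundary matrix with at most one change of sign. The Drinfeld polynomials arise from linear dependences, and no earlier classification for a Yangian or a twisted Yangian is used. An example shows that the condition on the boundary matrix cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
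\tableofcontents

\section{Introduction}

Reflection algebras go back to Sklyanin's work \cite{Sk88} on integrable systems with boundaries. Molev and Ragoucy \cite{MR02} classified the finite-dimensional irreducible representations of those attached to symmetric pairs of type AIII. The super versions $\B$ depend on a parity sequence $\s$ and a sequence of signs $\bm\ve$. They arose in the Bethe ansatz \cite{RS07,BR09}, and their highest weight theory is due to Lu \cite{Lu23}. His main theorem \cite[Theorem 6.8]{Lu23} decides when an irreducible highest weight module is finite-dimensional, provided that $\s$ is standard and $\bm\ve$ changes sign at most once.

The proof in \cite{Lu23} rests on several substantial results. At an even node, necessity is taken from \cite{MR02}, which in turn relies on Molev's classification \cite{Mo98} for Olshanski's twisted Yangians. At the odd node, it is a long recursion with separate cases for the two choices of signs. Sufficiency uses Zhang's classification \cite{Zh96} for the super Yangian, together with a formula for the inverse of the generator matrix that is obtained by comparing two Gauss decompositions.

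We prove the same theorem (Theorem \ref{thm:main}) from the defining relations. The only input from representation theory is the finite-dimensionality of the irreducible $\gl_{m|n}$-modules with dominant highest weight. Three observations replace the results listed above.
\begin{enumerate}
\item At an even node, we imitate the computation of $e^Nf^N\xi$ for $\mathfrak{sl}_2$. With suitable raising and lowering operators, $\sfe^N\sfF(y_1)\cdots\sfF(y_N)\xi$ is an explicit $N\times N$ determinant times the highest weight vector $\xi$. It vanishes for large $N$, and a linear relation among its columns is the Drinfeld polynomial.
\item At the odd node, the polynomial is a linear relation among the coefficients of the raising series.
\item The highest weight of a tensor product follows from one commutation relation, by subtracting two consecutive rows of a triangular matrix.
\end{enumerate}

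The exchange relations and the action on Bethe vectors used in (1) are Sklyanin's \cite{Sk88}. Determinants of this shape are known for the periodic XXX chain \cite{Ko12,FW12} and for the open one \cite{KMNT17}. We have not seen them used to produce Drinfeld polynomials. The closest argument we know is the direct proof of Gradov and Ilin \cite{GI26} for the Yangian of $\mathfrak{sl}_2$, which follows \cite{CP91} and works with Drinfeld generators. Deducing rationality from a linear dependence, as in (2), is an old idea, see \cite{Zh95,Mo98,BFM06}. The overall plan, a reduction to rank 1 combined with tensor products, is that of \cite{MR02,Lu23}. The auxiliary statements that we share with these papers are credited where they occur and are proved here.

We do not treat the Schur--Weyl duality of \cite{Lu23}. That paper also asserts an extension of the criterion to arbitrary $\bm\ve$ when $n\lle1$. We do not prove this extension, and Example \ref{eg:counter} shows that it fails for $n=0$.

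Sections \ref{sec:Y} and \ref{sec:B} introduce the algebras. Section \ref{sec:hw} treats highest weights and tensor products. Section \ref{sec:rank1} derives the necessary conditions in rank 1, and Section \ref{sec:higher} proves the theorem.

\section{Super Yangian}\label{sec:Y}

\subsection{General linear Lie superalgebras}
The ground field is $\C$, brackets are supercommutators, and modules that differ by a parity shift are identified. Let $\ka=m+n$. A \emph{parity sequence} $\s=(s_1,\dots,s_\ka)$ has $m$ entries $1$ and $n$ entries $-1$. It is \emph{standard} if the entries $1$ come first. Define $|i|\in\Z_2$ by $s_i=(-1)^{|i|}$, and put
\[
\rho_i=s_i+\dots+s_\ka,\qquad \rho_{\ka+1}=0,\qquad \sigma_{ijk}=(-1)^{|i||j|+|i||k|+|j||k|}.
\]
Note that $\sigma_{ijk}$ is symmetric in its indices and that $\sigma_{ijj}=s_j$.

Let $e_{ij}$ be the usual basis of $\gl_{m|n}$, with $e_{ij}$ of parity $|i|+|j|$ and weight $\epsilon_i-\epsilon_j$. Weights are ordered by means of the simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Let $L(\La)$ be the irreducible module of highest weight $\La=(\La_1,\dots,\La_\ka)$. We use the following classical fact \cite{Ka77,CW12}: for standard $\s$,
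\beq\label{eq:kac}
\dim L(\La)<\infty\quad\text{if}\quad \La_i-\La_{i+1}\in\Z_{\gge0}\ \text{ for all } i\ne m .
\eeq

\subsection{Super Yangians}
A matrix $(x_{ij})$ with $x_{ij}$ of parity $|i|+|j|$ is identified with $\sum(-1)^{|i||j|+|j|}x_{ij}\otimes E_{ij}$, where the $E_{ij}$ are the matrix units. Such matrices multiply by the ordinary rule. Let $R(u)=1-u^{-1}\sum s_jE_{ij}\otimes E_{ji}$. Relations between formal series are understood with denominators cleared. Multiplication by a nonzero polynomial is injective on series, so we may divide by polynomials freely.

The super Yangian $\Y$ of \cite{Na91} is generated by the coefficients of the matrix $T(u)=(t_{ij}(u))=1+O(u^{-1})$, subject to
\beq\label{eq:RTT}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\eeq
Write $T(u)^{-1}=(t'_{ij}(u))$. Among the entries of the equivalent relation $T_1(u)R(u-v)T_2(v)^{-1}=T_2(v)^{-1}R(u-v)T_1(u)$ are
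\beq\label{eq:tt'}
(u-v)[t_{ic}(u),t'_{ci}(v)]=s_c\Big(\sum_kt_{ik}(u)t'_{ki}(v)-\sum_kt'_{ck}(v)t_{kc}(u)\Big).
\eeq

\subsection{Evaluation modules}
For $a\in\C$, the formula $t_{ij}(u)=\delta_{ij}+s_ie_{ij}/(u-a)$ makes $L(\La)$ a $\Y$-module $L_a(\La)$. Both $t_{ij}(u)$ and $t'_{ij}(u)$ have weight $\epsilon_i-\epsilon_j$. So they kill the highest weight vector $\zeta$ when $i<j$, and every operator of weight zero multiplies $\zeta$ by a scalar. Let $\la_i(u)=1+s_i\La_i/(u-a)$, $\la'_i(v)$ and $M_{ic}$ be the eigenvalues on $\zeta$ of $t_{ii}(u)$, $t'_{ii}(v)$ and $t_{ic}(u)t'_{ci}(v)$, respectively. Then $M_{ic}=0$ for $c<i$, and $M_{ii}=\la_i(u)\la_i'(v)$.

\begin{lem}\label{lem:M}
For $i<\ka$, put $D_i=s_{i+1}M_{i,i+1}$ and $q_i(u)=\la_i(u)/\la_{i+1}(u)$. Then
\beq\label{eq:M}
M_{ic}-M_{i+1,c}=s_cD_i\quad(c>i+1),\qquad M_{ii}-M_{i+1,i+1}=(u-v-\rho_{i+1})D_i .
\eeq
In particular, $\la'_i(v)/\la'_{i+1}(v)=1/q_i(v+\rho_{i+1})$, cf.\ \cite[Proposition 2.9]{Lu23}.
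\end{lem}
\begin{proof}
Let $\psi_i=\sum_cM_{ic}$, and apply \eqref{eq:tt'} to $\zeta$. The case $c=i$ shows that $\sum_kt'_{ik}(v)t_{ki}(u)$ also has eigenvalue $\psi_i$. The case $c>i$ then reads $(u-v)M_{ic}=s_c(\psi_i-\psi_c)$. This gives $(u-v)D_i=\psi_i-\psi_{i+1}$ and the first formula. Summing $M_{ic}-M_{i+1,c}$ over all $c$, we get
\[
\psi_i-\psi_{i+1}=M_{ii}-M_{i+1,i+1}+\rho_{i+1}D_i,
\]
which is the second formula. For the last claim, set $u=v+\rho_{i+1}$ in it.
\end{proof}

\section{Twisted super Yangian of type AIII}\label{sec:B}

\subsection{Definition}
Fix $\bm\ve=(\ve_1,\dots,\ve_\ka)\in\{\pm1\}^\ka$. Given series $b_{ij}(u)=\delta_{ij}\ve_i+\sum_{r\gge1}b_{ij}^{(r)}u^{-r}$ of parity $|i|+|j|$, put $B(u)=(b_{ij}(u))$ and
\begin{gather*}
X_{kj,il}=\frac{b_{kj}(u)b_{il}(v)-b_{kj}(v)b_{il}(u)}{u-v},\qquad K_{ij}(u,v)=\frac1{u+v}\sum_cb_{ic}(u)b_{cj}(v),\\
\Delta_{ij}=K_{ij}(u,v)-K_{ij}(v,u).
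\end{gather*}
Note that $X_{kj,il}$ is symmetric in $u$ and $v$.

\begin{dfn}
The superalgebra $\Bt$ has generators $b_{ij}^{(r)}$ and relations
\beq\label{eq:rel}
[b_{ij}(u),b_{kl}(v)]=\sigma_{ijk}\big(X_{kj,il}+\delta_{kj}K_{il}(u,v)-\delta_{il}K_{kj}(v,u)\big)-\delta_{ij}\frac{\Delta_{kl}}{u-v}.
\eeq
The \emph{twisted super Yangian} $\B$ is its quotient by the unitary condition $B(u)B(-u)=1$.
\end{dfn}

We call \eqref{eq:rel} \emph{relation $(i,j,k,l)$}. These relations are the entries of the reflection equation
\[
R(u-v)B_1(u)R(u+v)B_2(v)=B_2(v)R(u+v)B_1(u)R(u-v).
\]

\subsection{Basic properties}
If $g(u)\in1+u^{-1}\C[[u^{-1}]]$ and $g(u)g(-u)=1$, then $B(u)\mapsto g(u)B(u)$ is an automorphism of $\B$. We also need two constructions of modules, both going back to \cite{Sk88}.

\begin{eg}\label{eg:one}
For $\gamma\in\C$, the formula $b_{ij}(u)=\delta_{ij}(\ve_iu+\gamma)/(u-\gamma)$ defines a one-dimensional $\B$-module $\C_\gamma$. Unitarity is clear. In checking \eqref{eq:rel} we may rescale $b_{ii}(u)$ to $\ve_i+\gamma/u$, and only the relations $(i,j,j,i)$ with $i\ne j$ are nontrivial. They hold because $X_{jj,ii}=\gamma(\ve_j-\ve_i)/(uv)=K_{jj}(v,u)-K_{ii}(u,v)$.
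\end{eg}

\begin{lem}\label{lem:coideal}
For a $\Y$-module $L$ and a $\B$-module $V$, the matrix $T(u)B(u)T(-u)^{-1}$ defines a $\B$-module structure on $L\otimes V$.
\end{lem}
\begin{proof}
Unitarity is clear. Write $R$, $\bar R$, $T_1'$, $T_2'$ for $R(u-v)$, $R(u+v)$, $T_1(-u)^{-1}$, $T_2(-v)^{-1}$. By \eqref{eq:RTT} we have $T_1'\bar RT_2=T_2\bar RT_1'$, $T_1\bar RT_2'=T_2'\bar RT_1$ and $RT_1'T_2'=T_2'T_1'R$. Therefore
\begin{align*}
R\,T_1B_1T_1'\,\bar R\,T_2B_2T_2'&=T_2T_1\,RB_1\bar RB_2\,T_1'T_2'\\
&=T_2T_1\,B_2\bar RB_1R\,T_1'T_2'=T_2B_2T_2'\,\bar R\,T_1B_1T_1'\,R.\qedhere
\end{align*}
\end{proof}

\section{Highest weight representations}\label{sec:hw}

\subsection{Weights and Verma modules}
A nonzero vector $\xi$ in a module over $\Bt$ or $\B$ is a \emph{highest weight vector} of weight $\bm\mu(u)=(\mu_1(u),\dots,\mu_\ka(u))$, where $\mu_i(u)\in\ve_i+u^{-1}\C[[u^{-1}]]$, if
\[
b_{ij}(u)\xi=0\quad(i<j),\qquad b_{ii}(u)\xi=\mu_i(u)\xi .
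\]
Over $\B$, the last diagonal entry of the unitary condition forces
\beq\label{eq:unit}
\mu_\ka(u)\mu_\ka(-u)=1 .
\eeq

Let $H_i=s_i\ve_ib_{ii}^{(1)}/2$. The coefficient of $u^{-1}$ in relation $(i,i,k,l)$ is $[H_i,b_{kl}(v)]=(\delta_{ik}-\delta_{il})b_{kl}(v)$. So the $H_i$ commute, and $b_{kl}(v)$ has weight $\epsilon_k-\epsilon_l$ with respect to them. Give $b_{ij}^{(r)}$ degree $r$. By \eqref{eq:rel}, the generators supercommute modulo terms of lower degree, so ordered monomials span the algebra for any ordering. Hence the module generated by $\xi$ is spanned by the monomials in the $b_{ji}^{(r)}$, $j>i$, applied to $\xi$. Its top weight space is $\C\xi$, and all its other weights are lower.

In particular, the universal $\B$-module generated by a highest weight vector of weight $\bm\mu(u)$, the Verma module, has a unique irreducible quotient if it is nonzero. This quotient is denoted by $V(\bm\mu(u))$.

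The next statement is \cite[Theorem 4.8]{Lu23}, and the argument is a condensed form of the one given there. It is not used in the proof of Theorem \ref{thm:main}, but it turns that theorem into a classification.

\begin{prop}\label{prop:hw}
Every finite-dimensional irreducible $\B$-module is of the form $V(\bm\mu(u))$.
\end{prop}
\begin{proof}
Let $U$ be a weight space of maximal weight. The $b_{ij}(u)$ with $i<j$ kill $U$, so it suffices to show that the $b_{kk}(u)$ commute on $U$. For $i<k<c$, relations $(k,k,k,k)$, $(i,i,k,k)$ and $(k,c,c,k)$ give, on $U$,
\begin{gather*}
[b_{kk}(u),b_{kk}(v)]=s_k\Delta_{kk},\qquad [b_{ii}(u),b_{kk}(v)]=-\Delta_{kk}/(u-v),\\
b_{kc}(u)b_{ck}(v)-b_{kc}(v)b_{ck}(u)=s_c(\Delta_{kk}+\Delta_{cc}).
\end{gather*}
Adding the first formula to the sum of the third over $c>k$, we get $(u+v-\rho_k)\Delta_{kk}=\sum_{c>k}s_c\Delta_{cc}$. By descending induction, all $\Delta_{kk}$ vanish on $U$.
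\end{proof}

\subsection{Tensor product of representations}
As in \cite{MR02,Lu23}, put
\[
\tl\mu_i(u)=(2u-\rho_{i+1})\mu_i(u)+\sum_{c>i}s_c\mu_c(u),\qquad r_i(u)=\frac{\tl\mu_i(u)}{\tl\mu_{i+1}(u)} .
\]
Equivalently,
\beq\label{eq:tilde}
\tl\mu_\ka=2u\,\mu_\ka,\qquad \tl\mu_i-\tl\mu_{i+1}=(2u-\rho_{i+1})(\mu_i-\mu_{i+1}).
\eeq
Thus $\bm\mu(u)$ is determined by $\mu_\ka(u)$ and the \emph{ratios} $r_1(u),\dots,r_{\ka-1}(u)$.

\begin{prop}[{cf.\ \cite[Proposition 4.13]{Lu23}}]\label{prop:tensor}
Let $V$ be a $\B$-module generated by a highest weight vector $\xi$ with ratios $r_i(u)$. Then $\zeta\otimes\xi\in L_a(\La)\otimes V$ is a highest weight vector with ratios
\[
r_i(u)\,\frac{q_i(u)}{q_i(\rho_{i+1}-u)} .
\]
\end{prop}
\begin{proof}
The series $b_{ij}(u)$ acts on the tensor product by $\sum_{c,k}\pm\,t_{ic}(u)t'_{kj}(-u)\otimes b_{ck}(u)$, with the sign $+$ when $c=k$. For $i<j$ it raises the weight, so it kills $\zeta\otimes\xi$. For $i=j$, a term with $c\ne k$ raises the weight in one of the two factors. So $\zeta\otimes\xi$ is a highest weight vector with components $\nu_i=\sum_cM_{ic}\mu_c$, where $M_{ic}$ is taken at $v=-u$. By \eqref{eq:M},
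\[
\nu_i-\nu_{i+1}=M_{ii}\mu_i-M_{i+1,i+1}\mu_{i+1}+D_i\sum_{c>i}s_c\mu_c=M_{ii}(\mu_i-\mu_{i+1})+D_i\tl\mu_{i+1}.
\]
Multiply by $2u-\rho_{i+1}$ and use \eqref{eq:tilde} and \eqref{eq:M}. This gives $\tl\nu_i-\tl\nu_{i+1}=M_{ii}\tl\mu_i-M_{i+1,i+1}\tl\mu_{i+1}$. Since $\tl\nu_\ka=M_{\ka\ka}\tl\mu_\ka$, we get $\tl\nu_i=\la_i(u)\la'_i(-u)\tl\mu_i$ for all $i$. Now apply the last claim of Lemma \ref{lem:M}.
\end{proof}

\section{Necessary conditions in rank 1}\label{sec:rank1}

In this section $\ka=2$, and $V$ is a finite-dimensional $\Bt$-module generated by a highest weight vector $\xi$. Neither irreducibility nor unitarity is assumed. We have $V=\bigoplus_{N\gge0}V_N$, where the weight space $V_N$ is spanned by products of $N$ coefficients of $b_{21}(u)$ applied to $\xi$.

Substitute $u=s_2(x+\frac12)$ and $v=s_2(y+\frac12)$, and write
\[
B(u)=\begin{pmatrix}\sfa(x)&\sfE(x)\\ \sfF(x)&\sfd(x)\end{pmatrix},\qquad \sfA_+(x)=(2x+1)\sfd(x),\qquad \sfA_-(x)=2x\,\sfa(x)+\sfd(x).
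\]
The eigenvalues of $\sfA_\pm(x)$ on $\xi$ are $\phi_+(x)=s_2\tl\mu_2(u)$ and $\phi_-(x)=s_2\tl\mu_1(u)$. Whenever $\sigma_{ijk}=s_2$, the substitution removes this sign from \eqref{eq:rel} and replaces $u-v$ and $u+v$ by $x-y$ and $x+y+1$.

\begin{prop}\label{prop:rank1}\leavevmode
\begin{enumerate}
\item If $s_1\ne s_2$, there is a nonzero polynomial $p$ such that
\[
\frac{\phi_-(x)}{\phi_+(x)}=\frac{p(-x)}{p(x)}.
\]
\item If $s_1=s_2$, there is a nonzero even polynomial $p$ such that
\[
\frac{\phi_-(x)}{\phi_+(x)}=\frac{k(x)}{k(-x)}\cdot\frac{p(x+\frac12)}{p(x-\frac12)},
\]
where $k=1$ if $\ve_1=\ve_2$, and $k$ is monic of degree one if $\ve_1\ne\ve_2$.
\end{enumerate}
\end{prop}

\subsection{The basic commutator}
Write $\sfE(x)=\sum_{r\gge1}\sfE^{(r)}x^{-r}$, and similarly for $\sfa(x)$ and $\sfd(x)$. Expanding at $x=\infty$, define polynomials $p_r(y)$ with operator coefficients by
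\[
\Pi(x,y)=\frac{(x+y+1)\sfd(x)+(x-y)\sfa(x)}{x^2-y^2}=\sum_{r\gge1}p_r(y)x^{-r}.
\]
Then $p_r(y)=(\ve_2+(-1)^{r-1}\ve_1)y^{r-1}$ plus terms of lower degree, and
\beq\label{eq:p12}
p_1(y)=\ve_1+\ve_2,\qquad p_2(y)=(\ve_2-\ve_1)y+\ve_2+\sfa^{(1)}+\sfd^{(1)} .
\eeq

\begin{lem}\label{lem:EF}
The identity
\beq\label{eq:EF}
2y\,[\sfE^{(r)},\sfF(y)]=\sfA_-(y)p_r(y)-\sfA_+(y)p_r(-y)
\eeq
holds on $\xi$ for all $r$. If $s_1=s_2$ and $r\lle2$, it holds on all of $V$.
\end{lem}
\begin{proof}
On $\xi$, and on all of $V$ if $s_1=s_2$, relation $(1,2,2,1)$ reads
\[
(x+y)[\sfE(x),\sfF(y)]=\frac{x+y+1}{x-y}\big(\sfd(x)\sfa(y)-\sfd(y)\sfa(x)\big)+\sfa(x)\sfa(y)-\sfd(y)\sfd(x).
\]
Divide by $x+y$ and move the factors depending on $y$ to the left. The commutators that appear kill $\xi$. On $V$ they contribute $O(x^{-3})$, because the first two coefficients of $\sfa(x)$ and $\sfd(x)$ are scalars on each $V_N$. The reordered right-hand side is
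\[
\sfa(y)\Pi(x,y)-\sfd(y)\frac{(x+y+1)\sfa(x)+(x-y)\sfd(x)}{x^2-y^2}=\frac{\sfA_-(y)\Pi(x,y)-\sfA_+(y)\Pi(x,-y)}{2y}.
\]
Take the coefficient of $x^{-r}$.
\end{proof}

\subsection{Super case}
\begin{proof}[Proof of Proposition \ref{prop:rank1}(1)]
On $\xi$, the $p_r$ act as polynomials with complex coefficients. Those with $(-1)^{r-1}=\ve_1\ve_2$ have degree exactly $r-1$, so they form an infinite linearly independent family. The corresponding operators $\sfE^{(r)}$ are linearly dependent, since $\dim V<\infty$. Taking such a dependence in \eqref{eq:EF}, we obtain a polynomial $p\ne0$ with $\phi_-(y)p(y)=\phi_+(y)p(-y)$.
\end{proof}

\subsection{Non-super case}
Let $s_1=s_2$. For a variable $y$, a sum over $z=\pm y$ has two terms, and we use the labels
\[
\sfA[\pm y]=\sfA_\pm(y),\qquad \phi[\pm y]=\phi_\pm(y).
\]
The square brackets are labels only. No substitution $y\mapsto-y$ is made in the series.

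By \eqref{eq:EF}, we have $[\sfE^{(r)},\sfF(y)]=-\sum_{z=\pm y}\sfA[z]p_r(-z)/(2z)$ for $r=1,2$. Put $\sfe=-\ve_2\sfE^{(1)}/2$ if $\ve_1=\ve_2$, and $\sfe=\ve_2\sfE^{(2)}/2$ otherwise. In the second case, $\sfa^{(1)}+\sfd^{(1)}=2\ve_2(H_2-H_1)$ acts on $V_N$ as $4\ve_2N$ plus a constant. So \eqref{eq:p12} gives
\beq\label{eq:eF}
[\sfe,\sfF(y)]=\sum_{z=\pm y}\frac{h_N(z)}{2z}\sfA[z]\quad\text{on }V_N,\qquad h_N(z)=h(z-2N),
\eeq
where $h=1$ if $\ve_1=\ve_2$, and $h$ is monic of degree one otherwise. Put
\beq\label{eq:f}
f(z,y)=\frac{(z+1)^2-y^2}{z^2-y^2}=1+\sum_{t=\pm y}\frac{2t+1}{2t(z-t)} .
\eeq

\begin{lem}[\cite{Sk88}]\label{lem:exch}
We have $\sfF(x)\sfF(y)=\sfF(y)\sfF(x)$ and, for $w=\pm x$,
\beq\label{eq:AF}
\sfA[w]\sfF(y)=f(w,y)\sfF(y)\sfA[w]-(2w+1)\sfF(x)\sum_{z=\pm y}\frac{\sfA[z]}{2z(w-z)} .
\eeq
\end{lem}
\begin{proof}
The first claim is relation $(2,1,2,1)$. For $\mathsf c=\sfa,\sfd$ put $X_{\mathsf c}=(\sfF(x)\mathsf c(y)-\sfF(y)\mathsf c(x))/(x-y)$, and let $K(x,y)=(\sfF(x)\sfa(y)+\sfd(x)\sfF(y))/(x+y+1)$. Relation $(2,1,2,2)$, with the variables interchanged, and relation $(1,1,2,1)$ are
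\[
[\sfd(x),\sfF(y)]=K(x,y)-X_\sfd,\qquad [\sfa(x),\sfF(y)]=X_\sfa-K(y,x)-\frac{K(x,y)-K(y,x)}{x-y}.
\]
The first of these gives $(x+y)K(x,y)=\sfF(x)\sfa(y)+\sfF(y)\sfd(x)-X_\sfd$. Substituting this into both, we get
\begin{align*}
(x+y)[\sfd(x),\sfF(y)]&=\sfF(x)\sfa(y)+\sfF(y)\sfd(x)-(x+y+1)X_\sfd,\\
(x+y)[\sfa(x),\sfF(y)]&=(x+y-1)X_\sfa+2X_\sfd-\sfF(y)\sfa(x)-\sfF(x)\sfd(y).
\end{align*}
Forming the combinations $\sfA_\pm(x)$, we find for both $w=x$ and $w=-x$ that
\[
[\sfA[w],\sfF(y)]=\frac{2w+1}{w^2-y^2}\Big(\sfF(y)\sfA[w]-\sfF(x)\big((w+y+1)\sfd(y)-(w-y)\sfa(y)\big)\Big).
\]
This is \eqref{eq:AF}, since the sum there equals $\big((w+y+1)\sfd(y)-(w-y)\sfa(y)\big)/(w^2-y^2)$.
\end{proof}

Let $Y=\{y_1,\dots,y_N\}$ be a set of independent variables, and let $\sfF_Y=\sfF(y_1)\cdots\sfF(y_N)$. For $z=\pm y_j$, write $Y_z=Y\setminus\{y_j\}$. For a rational function $g$, define
\[
\Omega_Y(g)=\sum_{z\in\pm Y}g(z)\,\frac{\phi[z]}{2z}\prod_{y\in Y_z}f(z,y)\ \sfF_{Y_z}\xi .
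\]

\begin{lem}\label{lem:bethe}
Let $w=\pm x$, where $x\notin Y$, and let $g_w(z)=1/(w-z)$. Then
\begin{align}
\sfA[w]\sfF_Y\xi&=\phi[w]\prod_{y\in Y}f(w,y)\ \sfF_Y\xi-(2w+1)\sfF(x)\Omega_Y(g_w),\label{eq:bA}\\
\sfe\,\sfF_Y\xi&=\Omega_Y(h_{N-1}).\label{eq:be}
\end{align}
\end{lem}
\begin{proof}
Both formulas are trivial for $N=0$. Assume them for $Y$, and let $Y'=Y\cup\{y\}$. By \eqref{eq:f}, removing the principal parts of $g(z)f(z,y)$ at $z=\pm y$ leaves
\[
g^\natural(z)=g(z)f(z,y)-\sum_{t=\pm y}\frac{g(t)(2t+1)}{2t(z-t)} .
\]
Formula \eqref{eq:bA} for $Y$, with $(y,t)$ in place of $(x,w)$, gives
\beq\label{eq:step}
\sum_{t=\pm y}\frac{g(t)}{2t}\sfA[t]\sfF_Y\xi=\Omega_{Y'}(g)-\sfF(y)\Omega_Y(g^\natural).
\eeq
The function $g_w^\natural$ vanishes at infinity and has only the simple pole $z=w$, so $g_w^\natural=f(w,y)g_w$. The function $h_N^\natural$ is the polynomial part of $h_N(z)f(z,y)$. As $f(z,y)=1+2/z+O(z^{-2})$, we have $h_N^\natural=h_{N-1}$.

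Now apply \eqref{eq:AF} and \eqref{eq:eF} to $\sfF_Y\xi$, and use \eqref{eq:step} with $g=g_w$ and $g=h_N$, respectively. In each case the terms containing $\Omega_Y$ cancel, and what remains is the formula for $Y'$.
\end{proof}

\begin{prop}\label{prop:det}
Let $k_N(z)=h(z-N+1)$, and for $1\lle l\lle N$ let
\[
\Psi_l(y)=\sum_{z=\pm y}\frac{k_N(z)\phi[z]}{2z}\Big(z+\frac12\Big)^{2l-2}.
\]
Then
\beq\label{eq:det}
\sfe^N\sfF(y_1)\cdots\sfF(y_N)\xi=N!\ \frac{\det\big(\Psi_l(y_j)\big)_{j,l=1}^N}{\prod_{j<l}(y_l^2-y_j^2)}\ \xi .
\eeq
\end{prop}
\begin{proof}
By linearity in the rows and Vandermonde's formula, the right-hand side is
\[
N!\sum_{z_1=\pm y_1}\cdots\sum_{z_N=\pm y_N}\ \prod_j\frac{k_N(z_j)\phi[z_j]}{2z_j}\prod_{j<l}\frac{z_j+z_l+1}{z_j+z_l}\ \xi .
\]
We prove this form by induction on $N$, the case $N=0$ being trivial. Apply $\sfe^{N-1}$ to \eqref{eq:be} and use
\[
f(z_j,y_l)=\frac{z_j+z_l+1}{z_j+z_l}\cdot\frac{z_j-z_l+1}{z_j-z_l}.
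\]
After the common factors are removed, the induction step becomes
\beq\label{eq:id}
\sum_jG_j\,h_{N-1}(z_j)\prod_{l\ne j}k_{N-1}(z_l)=N\prod_lk_N(z_l),\qquad G_j=\prod_{l\ne j}\frac{z_j-z_l+1}{z_j-z_l}.
\eeq
Consider the partial fraction expansion
\[
\prod_l\frac{t-z_l+1}{t-z_l}=1+\sum_j\frac{G_j}{t-z_j}.
\]
At $t=\infty$ it gives $\sum_jG_j=N$, which is \eqref{eq:id} when $h=1$. When $h$ has degree one, put $k=k_{N-1}$, so that $h_{N-1}=k-N$ and $k_N=k-1$. Evaluating the expansion at the root of $k$, we obtain
\[
\sum_jG_j\frac{k(z_j)-N}{k(z_j)}=N\Big(1-\sum_j\frac{G_j}{k(z_j)}\Big)=N\prod_l\frac{k(z_l)-1}{k(z_l)},
\]
which is again \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank1}(2)]
Choose $N$ with $V_N=0$. Then the determinant in \eqref{eq:det} vanishes. It follows that $\Psi_1,\dots,\Psi_N\in\C((y^{-1}))$ are linearly dependent over $\C$. Indeed, otherwise column operations would make their degrees $d_1,\dots,d_N$ distinct, and the monomial $y_1^{d_1}\cdots y_N^{d_N}$ would occur in the determinant.

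Let $\sum_lc_l\Psi_l=0$ be a nontrivial relation, and put $p(t)=\sum_lc_lt^{2l-2}$. Since $p$ is even, the relation reads
\[
k_N(y)\,\phi_+(y)\,p(y+\tfrac12)=k_N(-y)\,\phi_-(y)\,p(y-\tfrac12).\qedhere
\]
\end{proof}

\section{Classification in higher ranks}\label{sec:higher}

Put $\varpi_i=\sum_{c\gge i}\ve_cs_c$ and, for $\gamma\in\C$,
\[
\ell_i^\gamma(u)=2\ve_iu-\ve_i\rho_{i+1}+\varpi_{i+1}+\gamma .
\]
One has $\ell^\gamma_{i+1}(u)=\ve_{i+1}(2u-\rho_{i+1})+\varpi_{i+1}+\gamma$. Hence
\beq\label{eq:ell}
\ell^\gamma_{i+1}(u)=\begin{cases}\ell_i^\gamma(u)&\text{if }\ve_i=\ve_{i+1},\\ \ell_i^\gamma(\rho_{i+1}-u)&\text{if }\ve_i\ne\ve_{i+1}.\end{cases}
\eeq
For a monic polynomial $P_i(u)$, the condition at the node $i$ is
\begin{align}
r_i(u)&=\frac{\ell_i^\gamma(u)\,P_i(u+s_i)}{\ell_{i+1}^\gamma(u)\,P_i(u)}\quad\text{and}\quad P_i(u)=P_i(\rho_i-u)&&\text{if }s_i=s_{i+1},\label{eq:even}\\
r_i(u)&=\ve_i\ve_{i+1}(-1)^{\deg P_i}\frac{P_i(u)}{P_i(\rho_{i+1}-u)}&&\text{if }s_i\ne s_{i+1}.\label{eq:odd}
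\end{align}
The symmetry in \eqref{eq:even} means that $P_i$ is a product of factors $(u-a)(u+a-\rho_i)$.

\subsection{Sufficient conditions}

\begin{prop}\label{prop:suff}
Let $\s$ be standard. Suppose that $\bm\mu(u)$ satisfies \eqref{eq:unit}, and that \eqref{eq:even} and \eqref{eq:odd} hold for some $\gamma$ and some monic polynomials $P_i$. Then $V(\bm\mu(u))$ exists and is finite-dimensional.
\end{prop}
\begin{proof}
For the module $\C_{\gamma/2}$ we have $\tl\mu_i(u)=u\,\ell_i^\gamma(u)/(u-\gamma/2)$, so its ratios are $\ell_i^\gamma/\ell_{i+1}^\gamma$. Starting from it, we repeatedly tensor with an evaluation module and pass to the submodule generated by the highest weight vector.

Fix $i<\ka$, and take $L_a(\La)$ with $s_j\La_j=\beta$ for $j\lle i$ and $\La_j=0$ for $j>i$. Then $q_i(u)=(u-a+\beta)/(u-a)$, and $q_j=1$ for $j\ne i$. By Proposition \ref{prop:tensor}, only $r_i$ changes.

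If $i\ne m$, take $\beta=s_i$ and any $a$. The module is finite-dimensional by \eqref{eq:kac}, and $r_i$ is multiplied by $Q(u+s_i)/Q(u)$, where $Q(u)=(u-a)(u+a-\rho_i)$. Repeating this, we reach \eqref{eq:even}.

If $i=m$, take $a=\rho_{m+1}/2$ and any $\beta$. The module is again finite-dimensional, and $r_m$ is multiplied by $-Q(u)/Q(\rho_{m+1}-u)$, where $Q(u)=u-a+\beta$. Repeating this, we can multiply $r_m$ by $(-1)^{\deg Q}Q(u)/Q(\rho_{m+1}-u)$ for any nonzero polynomial $Q$. By \eqref{eq:ell}, we reach \eqref{eq:odd} with $Q=P_m$ if $\ve_m=\ve_{m+1}$, and with $Q=P_m\ell^\gamma_{m+1}$ otherwise.

We obtain a finite-dimensional highest weight module whose highest weight $\bm\nu(u)$ has the same ratios as $\bm\mu(u)$. Both weights satisfy \eqref{eq:unit}, so $g(u)=\mu_\ka(u)/\nu_\ka(u)$ satisfies $g(u)g(-u)=1$. After twisting by $B(u)\mapsto g(u)B(u)$, the module has highest weight $\bm\mu(u)$. Its irreducible quotient is $V(\bm\mu(u))$.
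\end{proof}

\subsection{Reduction lemma}
Let $V$ be a $\B$-module generated by a highest weight vector $\xi$ of weight $\bm\mu(u)$. Fix $i<\ka$, and let $W$ be the span of the monomials in the $b_{i+1,i}^{(r)}$ applied to $\xi$. Thus $W$ is the sum of the weight spaces whose weights differ from that of $\xi$ by a multiple of $\alpha_i$. Put $J=\{i,i+1\}$ and $\rho=\rho_{i+2}$, and for $p,q\in J$ define
\[
\bar b_{pq}(u)=b_{pq}(u)+\delta_{pq}\theta(u),\qquad \theta(u)=\frac1{2u-\rho}\sum_{c>i+1}s_c\mu_c(u).
\]

\begin{lem}[{cf.\ \cite{BR09} and \cite[Lemma 6.5]{Lu23}}]\label{lem:red}
The series $\bar b_{pq}(u+\rho/2)$ make $W$ a module over $\widetilde{\mathscr B}_{(s_i,s_{i+1}),(\ve_i,\ve_{i+1})}$, generated by the highest weight vector $\xi$. Its ratio is $r_i(u+\rho/2)$.
\end{lem}
\begin{proof}
All identities below hold on $W$, with $p,q,k,l\in J$ and $c>i+1$. For weight reasons, each $b_{pq}(u)$ preserves $W$, and every entry of $B(u)$ above the diagonal, other than $b_{i,i+1}(u)$, kills $W$. By relation $(i+1,i,c,c)$, the series $b_{cc}(u)$ commutes with $b_{i+1,i}(v)$, so it acts as the scalar $\mu_c(u)$. Relation $(i,i,c,c)$ then shows that $K_{cc}(u,v)$ is symmetric in $u$ and $v$. Relation $(p,c,c,q)$ reads
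\[
b_{pc}(u)b_{cq}(v)=s_c\Big(\frac{\mu_c(u)b_{pq}(v)-\mu_c(v)b_{pq}(u)}{u-v}+K_{pq}(u,v)-\delta_{pq}K_{cc}(u,v)\Big).
\]
Sum this over $c$ and add $\sum_{k\in J}b_{pk}(u)b_{kq}(v)$ to both sides. The left-hand side becomes $(u+v)K_{pq}(u,v)$. Writing $2u-\rho$ and $2v-\rho$ as $(u+v-\rho)\pm(u-v)$ and solving for $K_{pq}$, we get
\[
K_{pq}(u,v)=\bar K_{pq}(u,v)+S_{pq}+\delta_{pq}Z,
\]
where
\[
\bar K_{pq}(u,v)=\frac{\sum_{k\in J}\bar b_{pk}(u)\bar b_{kq}(v)}{u+v-\rho},\qquad S_{pq}=\frac{\theta(u)b_{pq}(v)-\theta(v)b_{pq}(u)}{u-v},
\]
and $Z=-\big(\theta(u)\theta(v)+\sum_cs_cK_{cc}(u,v)\big)/(u+v-\rho)$. Both $S_{pq}$ and $Z$ are symmetric in $u$ and $v$. Moreover, replacing $b$ by $\bar b$ in $X_{kq,pl}$ gives
\[
\bar X_{kq,pl}=X_{kq,pl}+\delta_{kq}S_{pl}-\delta_{pl}S_{kq}.
\]
Hence neither side of relation $(p,q,k,l)$ changes when $b,X,K$ are replaced by $\bar b,\bar X,\bar K$. After the shift of $u$ and $v$ by $\rho/2$, these are the defining relations in rank 1.

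Finally, $(2u-\rho)\bar b_{i+1,i+1}(u)\xi=\tl\mu_{i+1}(u)\xi$ and $\bar b_{ii}-\bar b_{i+1,i+1}=b_{ii}-b_{i+1,i+1}$. So the claim on the ratio follows from \eqref{eq:tilde}.
\end{proof}

\subsection{The classification}
Following \cite{Lu23}, call $\bm\ve$ \emph{simple} if $\ve_i\ne\ve_{i+1}$ for at most one $i$.

\begin{thm}[{\cite[Theorem 6.8]{Lu23}}]\label{thm:main}
Let $\s$ be standard and let $\bm\ve$ be simple. The $\B$-module $V(\bm\mu(u))$ is finite-dimensional if and only if there are $\gamma\in\C$ and monic polynomials $P_1(u),\dots,P_{\ka-1}(u)$ with the following properties.
\begin{enumerate}
\item If $s_i=s_{i+1}$, then \eqref{eq:even} holds. If also $\ve_i\ne\ve_{i+1}$, then $\ell_i^\gamma(u)$ does not divide $P_i(u)$.
\item If $s_i\ne s_{i+1}$, then \eqref{eq:odd} holds.
\end{enumerate}
Every tuple $\bm\mu(u)$ that satisfies \eqref{eq:unit}, (1) and (2) occurs as a highest weight.
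\end{thm}
\begin{proof}
Sufficiency and the last sentence follow from Proposition \ref{prop:suff}. Suppose that $V(\bm\mu(u))$ is finite-dimensional, and fix $i<\ka$. By Lemma \ref{lem:red}, Proposition \ref{prop:rank1} applies, with
\[
\frac{\phi_-(x)}{\phi_+(x)}=r_i(u),\qquad u=s_{i+1}x+\frac{\rho_{i+1}}2 .
\]

If $s_i\ne s_{i+1}$, let $P_i(u)$ be the monic multiple of $p(-x)$. Then $r_i(u)=P_i(u)/P_i(\rho_{i+1}-u)$. The constant term of this series is $\ve_i\ve_{i+1}=(-1)^{\deg P_i}$, so \eqref{eq:odd} holds.

If $s_i=s_{i+1}$, let $P_i(u)$ be the monic multiple of $p(x-\frac12)$. The maps $u\mapsto u+s_i$ and $u\mapsto\rho_i-u$ correspond to $x\mapsto x+1$ and $x\mapsto1-x$. Since $p$ is even, $P_i(u)=P_i(\rho_i-u)$ and
\[
r_i(u)=\frac{k(x)}{k(-x)}\cdot\frac{P_i(u+s_i)}{P_i(u)}.
\]
When $\ve_i=\ve_{i+1}$, this is \eqref{eq:even} for every $\gamma$, by \eqref{eq:ell}. When $\ve_i\ne\ve_{i+1}$, it is \eqref{eq:even} for the value of $\gamma$ that makes $\ell_i^\gamma(u)=2\ve_is_ix+\varpi_{i+1}+\gamma$ proportional to $k(x)$. As $\bm\ve$ is simple, at most one node constrains $\gamma$.

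At such a node, choose a pair $(\gamma,P_i)$ satisfying \eqref{eq:even} with $\deg P_i$ minimal. Suppose that $\ell_i^\gamma$ divides $P_i$. Then $P_i(u)$ is proportional to $\ell_i^\gamma(u)\ell_i^\gamma(\rho_i-u)Q(u)$, with $Q$ monic and $Q(u)=Q(\rho_i-u)$. Put $\gamma'=\gamma+2\ve_is_i$. By \eqref{eq:ell},
\[
\ell_i^\gamma(u+s_i)=\ell_i^{\gamma'}(u),\qquad \ell_i^\gamma(\rho_i-u)=\ell_{i+1}^{\gamma'}(u),\qquad \ell_i^\gamma(\rho_i-s_i-u)=\ell_{i+1}^\gamma(u).
\]
So $(\gamma',Q)$ also satisfies \eqref{eq:even}, which contradicts minimality.
\end{proof}

Simplicity of $\bm\ve$ was used only to choose one $\gamma$ for all nodes. In general no such choice exists.

\begin{eg}\label{eg:counter}
Let $\s=(1,1,1,1)$, $\bm\ve=(1,-1,-1,1)$ and $G=\operatorname{diag}(\ve_1,\dots,\ve_4)$. Let $\Y$ act on $\C^4$ by $t_{ij}(u)=\delta_{ij}-E_{ji}/u$. On $\C^4\otimes\C_0$, Lemma \ref{lem:coideal} gives
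\[
(u^2-1)b_{ij}(u)=\delta_{ij}(\ve_iu^2+G)-(\ve_i+\ve_j)uE_{ji}.
\]
The third basis vector is a highest weight vector, with
\[
\bm\mu(u)=\Big(1,\ -\frac{u^2+1}{u^2-1},\ -\frac{u-1}{u+1},\ 1\Big),\qquad (r_1,r_2,r_3)=\Big(-\frac{u-2}{u-1},\ \frac u{u-2},\ -\frac{u-2}{u+1}\Big).
\]
So $V(\bm\mu(u))$ is finite-dimensional. Suppose that \eqref{eq:even} holds at all three nodes with the same $\gamma$. Multiplying the three equations, we get
\[
\frac{u(u-2)}{u^2-1}=\frac{2u-4+\gamma}{2u+\gamma}\prod_{i=1}^3\frac{P_i(u+1)}{P_i(u)} .
\]
The coefficients of $u^{-1}$ give $\sum_i\deg P_i=0$. Then $r_2=1$, a contradiction.

For $n=0$, Drinfeld's classification \cite{Dr88} shows that \cite[Conjecture 6.2]{Lu23} implies \eqref{eq:even} with a common $\gamma$. This example therefore disproves that conjecture. It also disproves \cite[Theorem 6.7]{Lu23}, which carries the conjecture from simple to arbitrary $\bm\ve$ when $n=0$, and on which the statement for $n=1$ in \cite[Theorem 6.10]{Lu23} is based.
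\end{eg}

\end{document}
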